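\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\arrows}{\rightrightarrows}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Supergroupoids, cup products, and the van Est map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The van Est map sends normalized cochains on a $\Z$-graded Lie groupoid to forms on its Lie algebroid. By a theorem of Mehta and Weinstein, it respects products, differentials, and multiplicative vector fields, and so it relates the double complexes of $Q$-groupoids and $Q$-algebroids. We give a short proof of this theorem, with all the signs of the graded case. In suitable coordinates, every Taylor monomial of a normalized cochain is a cup product of $0$-cochains and $1$-cochains. The differentials and the vector fields therefore have to be compared only on these.
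\end{abstract}

\maketitle

\section{Introduction}

The idea of differentiating a group cochain to obtain a Lie algebra cochain is due to van Est \cite{vanest}. Weinstein and Xu \cite{wx} carried it over to Lie groupoids, and Crainic \cite{crainic} found conditions under which the resulting map $V$ is an isomorphism in cohomology. Mehta's thesis \cite{mehta} places $V$ in the setting of supergroupoids, where a multiplicative homological vector field turns the groupoid cochains into a double complex. The concluding theorem of the thesis, obtained with Weinstein \cite[Theorem 6.2.7]{mehta}, consists of the identities
\begin{equation}\label{eqn:main}
V(f*h)=Vf\cdot Vh,\qquad V\partial f=d_\A Vf,\qquad V\psi f=\psi_\A Vf .
\end{equation}
Here $f$ and $h$ are normalized cochains, $*$ is the cup product, $\partial$ and $d_\A$ are the groupoid and algebroid differentials, $\psi$ is any multiplicative vector field, and $\psi_\A$ is its infinitesimal counterpart.

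There are several known routes to some or all of these identities.
\begin{itemize}
\item One can compute with the formula for $V$ on an arbitrary $q$-cochain, commuting derivatives past face maps and regrouping sums over permutations. This is the method of \cite{mehta}, where the calculation is written for ordinary groupoids and the graded signs are left implicit. See also \cite{ac}.
\item One can pass to homogeneous cochains and invariant differential forms, as is classical for groups \cite{guichardet}, and then translate back. For groupoids, Li-Bland and Meinrenken \cite{lbm} obtain $V$ and its properties by applying the perturbation lemma to Crainic's double complex of foliated forms. See also \cite{ms}.
\item One can construct a differentiation functor for simplicial manifolds that comes with a homomorphism of differential algebras. Cabrera and del Hoyo \cite{cdh} do this by taking a quotient of the normalized cochains, and Dorsch \cite{dorsch} by following \v{S}evera's method. For a groupoid, one must then identify the target with the algebroid complex and the homomorphism with $V$.
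\end{itemize}
The last two routes lead to much more than \eqref{eqn:main}. Our purpose is to show how little is needed for \eqref{eqn:main} itself.

The proof rests on one observation. Choose coordinates $y$ along the target fibres that vanish at the units. A cochain $f(g_1,\dots,g_q)$ then has a Taylor expansion in $y(g_1),\dots,y(g_q)$, and \emph{each term of this expansion is a cup product}. Up to a remainder that $V$ cannot detect, the normalized cochains are thus generated by $0$-cochains and $1$-cochains. On a product of generators, the formula for $V$ is just the Leibniz rule for contracting a product of $1$-forms. This shows at once that $V$ is well defined and multiplicative. The other two identities compare derivations, so they can be checked on generators. We need no auxiliary complex and no comparison of two definitions of $V$, and we never evaluate $\partial$ on a $q$-cochain or $d_\A$ on a $q$-form with $q>1$.

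The ingredients have clear precedents. The formula $f_0\otimes\dots\otimes f_q\mapsto f_0\,df_1\cdots df_q$ is the classical map from Alexander--Spanier cochains to differential forms. It is used to describe the van Est map and its $p$-adic analogue in \cite{hk,lbm,tamme}. Recovering the Lie algebra complex from truncated cochains goes back to Beilinson (see \cite{burgos}). That work and its extension in \cite{cdh} are the closest to our argument. Lackman \cite{lackman} also treats $V$ as a Taylor coefficient, and equation \eqref{eqn:peel} below is a graded special case of \cite[Lemma 6.1.4]{mehta}. What we add is the direct reduction of the whole theorem to generators.

In \S\ref{sec:prelim} we recall the objects that appear in \eqref{eqn:main} and fix signs. The proof occupies \S\ref{sec:vanest}, which ends with the theorem and its corollary for $Q$-groupoids.

Supermanifolds are $\Z$-graded, as in \cite{mehta}. Commutators are graded, and formulas with signs are written for homogeneous elements. A map described on points stands for the corresponding composite of structure maps.

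\section{Preliminaries}\label{sec:prelim}

This section contains standard constructions, all needed to state the theorem. Let $\G\arrows\M$ be a Lie supergroupoid with source $s$, target $t$, multiplication $m$, and unit map $e$.

\subsection{Groupoid cochains}

Let $\G^{(q)}$ be the supermanifold of strings $(g_1,\dots,g_q)$ with $s(g_j)=t(g_{j+1})$, let $p_j:\G^{(q)}\to\G$ be the projections, and put $\G^{(0)}=\M$. The face maps $\sigma_0$ and $\sigma_q$ delete the first and last arrows, and the other faces $\sigma_i$ multiply $g_i$ by $g_{i+1}$. For $q=1$, $\sigma_0=s$ and $\sigma_1=t$. The degeneracy map $\Delta_{j-1}:\G^{(q-1)}\to\G^{(q)}$ inserts a unit in the $j$th place.

The space of \emph{$q$-cochains} is $C^q=C^\infty(\G^{(q)})$. Its subspace of functions of degree $p$ is $C^{p,q}$, and an element $f\in C^{p,q}$ has \emph{total degree} $|f|=p+q$. For $f\in C^{p,q}$ and $h\in C^{p',q'}$, set
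\begin{gather*}
(f*h)(g_1,\dots,g_{q+q'})=(-1)^{qp'}f(g_1,\dots,g_q)\,h(g_{q+1},\dots,g_{q+q'}),\\
\delta f=\sum_{i=0}^{q+1}(-1)^i\sigma_i^*f,\qquad \partial f=(-1)^p\,\delta f .
\end{gather*}
A $0$-cochain in a product is evaluated at the object where the two substrings meet. As for any simplicial space, $(C,*,\partial)$ is a differential algebra, graded by total degree. The \emph{normalized} cochains, those killed by every $\Delta_i^*$, form a differential subalgebra $C_\nu$. In particular, $C^0_\nu=C^\infty(\M)$ and $C^1_\nu=\ker e^*$.

\subsection{Algebroid forms}

Suppose that $X$ is a vector field on $\G$ with $Xt^*=0$. For $q\geq1$, let $\widetilde X$ be the vector field on $\G^{(q)}$ that acts by $X$ on the last arrow and fixes the others. We call $X$ \emph{left-invariant} if $\widetilde Xm^*=m^*X$.

The Lie algebroid of $\G$ is $\A=\ker(Tt)|_\M$. As usual, its sections are identified with the left-invariant vector fields, by left translation in one direction and restriction to the units in the other. The module structure is $aX=(s^*a)X$, the bracket is the commutator, and the anchor is $\rho(X)=e^*Xs^*$.

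The algebra $C(\A)$ of \emph{forms} is the graded symmetric algebra over $C^\infty(\M)$ on $\Gamma(\A^*)$, with the degrees in $\Gamma(\A^*)$ raised by one. The contraction $\iota_X$ is a derivation of degree $|X|-1$ that kills functions. A $1$-form $\alpha$ is the same as a $C^\infty(\M)$-linear assignment $X\mapsto\iota_X\alpha$, and a $q$-form is determined by its $q$-fold contractions. The differential $d_\A$ is the degree $1$ derivation given on functions $a$ and $1$-forms $\alpha$ by
\begin{align}
\iota_Xd_\A a&=\rho(X)a,\label{eqn:d0}\\
(-1)^{|Y|}\iota_X\iota_Yd_\A\alpha&=\iota_{[X,Y]}\alpha-\rho(X)\iota_Y\alpha+(-1)^{|X||Y|}\rho(Y)\iota_X\alpha.\label{eqn:d1}
\end{align}
The second equation is the expanded form of $\iota_{[X,Y]}\alpha=[[\iota_X,d_\A],\iota_Y]\alpha$.

\subsection{Multiplicative vector fields}

\begin{dfn}[\cite{mx,mehta}]
A vector field $\psi$ on $\G$, of any degree, is \emph{multiplicative} if some vector field $\psi^{(2)}$ on $\G^{(2)}$ is related to it by each of $p_1$, $p_2$, and $m$. If moreover $|\psi|=1$ and $\psi^2=0$, then $(\G,\psi)$ is a \emph{$Q$-groupoid}.
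\end{dfn}

\begin{ex}
If $G$ is an ordinary Lie groupoid, then $[-1]TG$ with the de Rham differential is a $Q$-groupoid, and $C^{p,q}=\Omega^p(G^{(q)})$. More generally, every $\mathcal{LA}$-groupoid gives a $Q$-groupoid by a degree shift \cite{mehta,mehta:q}.
\end{ex}

Applying $\psi^{(2)}$ to $p_1^*s^*=p_2^*t^*$ gives $p_1^*\psi s^*=p_2^*\psi t^*$. Pulling this back by $\Delta_1$ and by $\Delta_0$ shows that $\psi$ is $s$- and $t$-related to the vector field $\phi=e^*\psi t^*$ on $\M$. Hence $\psi\times\dots\times\psi$ restricts to a vector field $\psi^{(q)}$ on $\G^{(q)}$, and we put $\psi^{(0)}=\phi$. These vector fields are related by the face maps, as one checks component by component. Together they form a derivation of $(C,*)$, again written $\psi$, with $\psi\delta=\delta\psi$ or, equivalently, $[\psi,\partial]=0$.

If $X$ is left-invariant, then so is $[\psi,X]$, with lift $[\psi^{(2)},\widetilde X]$. Since $[\psi,aX]=(\phi a)X+(-1)^{|\psi||a|}a[\psi,X]$, the operator $[\psi,\cdot\,]$ has a dual action on forms. This is the derivation $\psi_\A$ of $C(\A)$, of degree $|\psi|$, given on functions and $1$-forms by
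\begin{equation}\label{eqn:psi}
\psi_\A a=\phi a,\qquad
\iota_{[\psi,X]}\alpha=\phi\,\iota_X\alpha-(-1)^{|\psi|(|X|-1)}\iota_X\psi_\A\alpha .
\end{equation}
It is denoted $\widetilde\psi_1$ in \cite{mehta}. We do not assume that it commutes with $d_\A$; this will follow from the theorem.

\section{The van Est map}\label{sec:vanest}

We first show that products of $0$- and $1$-cochains approximate every normalized cochain. We then evaluate $V$ on such products, and finally compare the derivations on the factors.

\subsection{Cochains near the units}

Embed $\M$ in $\G^{(q)}$ as the strings of units, and let $J$ be the sheaf of ideals of functions that restrict to zero on $\M$. For $q=0$ we have $J=0$. All the operations we use are local along $\M$, so we allow cochains and sections that are defined only near a point of $\M$.

\begin{rmk}\label{rmk:order}
Face and degeneracy maps restrict to the identity of $\M$, so their pullbacks preserve each power $J^N$. Hence so do $\partial$ and the cup product, on either side, with a fixed cochain. A vector field takes $J^N$ into $J^{N-1}$.
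\end{rmk}

\begin{dfn}
A $q$-cochain is \emph{decomposable} if it has the form
\begin{equation}\label{eqn:word}
a_0*u_1*a_1*\dots*u_q*a_q,\qquad a_j\in C^0,\quad u_j\in C^1_\nu .
\end{equation}
\end{dfn}

Decomposable cochains are normalized and are closed under $*$.

\begin{lemma}\label{lemma:taylor}
Let $f\in C^q_\nu$ and $N\geq1$. Near any point of $\M$, $f$ is congruent modulo $J^N$ to a finite sum of decomposable cochains.
\end{lemma}

\begin{proof}
We may assume that $q\geq1$. Since $t$ is a submersion, $\G$ has coordinates $(t^*x,y)$ near the given unit, where $x$ is a system of coordinates on $\M$. After replacing $y$ by $y-t^*e^*y$, the units are given by $y=0$. Each $\G^{(j)}\to\G^{(j-1)}$, deleting the last arrow, is a pullback of $t$. By induction, $\G^{(q)}$ has coordinates $(x,y_1,\dots,y_q)$, where $x$ is evaluated at $t(g_1)$ and $y_j=p_j^*y$. The components of the $y_j$ generate $J$, and Taylor's theorem gives
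\[
f\equiv\sum_{|\mu_1|+\dots+|\mu_q|<N}a_\mu(x)\,y_1^{\mu_1}\cdots y_q^{\mu_q}\pmod{J^N},
\]
where $\mu_j$ is a multi-index of length $|\mu_j|$. Because $f$ is normalized, it vanishes on each submanifold $y_j=0$. So only terms with every $\mu_j\neq0$ occur. Such a term equals $\pm\,a_\mu*y^{\mu_1}*\dots*y^{\mu_q}$, and each $y^{\mu_j}$ is in $C^1_\nu$.
\end{proof}

\begin{cor}\label{cor:units}
If $\psi$ is multiplicative, then $e^*\psi=\phi e^*$, and $\psi$ preserves $C_\nu$.
\end{cor}

\begin{proof}
Let $u\in C^1_\nu$. By the lemma, $\delta u\in C^2_\nu\subseteq J^2$, so $\delta\psi u=\psi\delta u\in J$. For any $v\in C^1$, the restriction of $\delta v=p_2^*v-m^*v+p_1^*v$ to $\M$ is $e^*v$. Thus $e^*\psi u=0$. Taking $u=v-t^*e^*v$ gives $e^*\psi v=\phi e^*v$. The components of a degeneracy map are composites of projections, $s$, $t$, and $e$, so $\psi$ commutes with every $\Delta_i^*$.
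\end{proof}

\subsection{Definition and products}

For $X\in\Gamma(\A)$ and $q\geq1$, let $R_X:C^q\to C^{q-1}$ differentiate the last arrow along $X$ and then set it equal to a unit:
\[
R_Xf=(-1)^{|f|-1}\Delta_{q-1}^*\widetilde Xf .
\]
Like $\iota_X$, this operator has total degree $|X|-1$.

\begin{dfn}
The \emph{van Est map} sends $f\in C^q_\nu$ to the $q$-form $Vf$ such that
\begin{equation}\label{eqn:ve}
\iota_{X_1}\cdots\iota_{X_q}Vf=\sum_{\gamma\in S_q}\kappa(\gamma)\,R_{X_{\gamma(1)}}\cdots R_{X_{\gamma(q)}}f
\end{equation}
for all sections $X_1,\dots,X_q$. Here $\kappa(\gamma)$ is the Koszul sign for permuting symbols of degrees $|X_j|-1$.
\end{dfn}

\begin{rmk}
For an ordinary groupoid, $\kappa(\gamma)=\sgn\gamma$. The signs in the $q$ operators $R_{X_j}$ multiply to $(-1)^{q(q-1)/2}$, which is also the sign for reversing the order of the contractions. So \eqref{eqn:ve} is exactly the formula of \cite[\S6.2]{mehta}.
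\end{rmk}

For $a\in C^0$ and $u\in C^{p,1}_\nu$, the definition reads
\begin{equation}\label{eqn:low}
Va=a,\qquad \iota_XVu=R_Xu=(-1)^pe^*Xu .
\end{equation}
The last expression is $C^\infty(\M)$-linear in $X$, so it does define a $1$-form, of degree $|u|$. The existence of $Vf$ for $q>1$ is part of the next statement.

\begin{prop}\label{prop:product}
Equation \eqref{eqn:ve} defines a homomorphism of algebras $V:C_\nu\to C(\A)$, which vanishes on $C^q_\nu\cap J^{q+1}$.
\end{prop}

\begin{proof}
For $h\in C^{p,r}$, $u\in C^{p',1}_\nu$, and $a\in C^0$, we have
\begin{equation}\label{eqn:peel}
R_X(h*u*a)=(-1)^{(|X|-1)|h|}\;h*(R_Xu)*a .
\end{equation}
Indeed, $\widetilde X$ kills the factor $h$. The term in which it differentiates $a$ contains $u$, and so disappears when the last arrow is a unit. By the definitions of $*$ and $R_X$, both sides are therefore $(-1)^n\,h\cdot(e^*Xu)\cdot a$, where $n=|h|+p|X|+p'+r(p'+|a|)$ and the last two factors are evaluated at the last object of the string.

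Let $f$ be the decomposable cochain \eqref{eqn:word}, and let
\[
\omega=a_0\,(Vu_1)\,a_1\cdots(Vu_q)\,a_q .
\]
The Leibniz rule expands $\iota_{X_1}\cdots\iota_{X_q}\omega$ into $q!$ terms, one for each way of matching the contractions with the $1$-forms. The sign in \eqref{eqn:peel} is the one that $\iota_X$ acquires in passing a form of degree $|h|$. Applying \eqref{eqn:peel} $q$ times thus shows that $R_{X_1}\cdots R_{X_q}f$ is the term in which each $\iota_{X_j}$ acts on $Vu_j$. Permuting the contractions, we see that the summand of \eqref{eqn:ve} indexed by $\gamma$ is the term in which each $\iota_{X_{\gamma(j)}}$ acts on $Vu_j$. Hence $Vf$ exists and equals $\omega$. In particular, $V$ is multiplicative on decomposable cochains.

By Remark \ref{rmk:order}, each $R_X$ takes $J^N$ into $J^{N-1}$, so the right side of \eqref{eqn:ve} vanishes for $f\in J^{q+1}$. By Lemma \ref{lemma:taylor}, $Vf$ then exists locally for every $f\in C_\nu^q$. The local forms are unique, so they glue. Finally, for $f\in C^q_\nu$ and $h\in C^{q'}_\nu$, both $V(f*h)$ and $Vf\cdot Vh$ depend only on $f$ and $h$ modulo $J^{q+q'+1}$. By the same lemma, they are equal.
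\end{proof}

\subsection{Differentials and vector fields}

\begin{prop}\label{prop:deriv}
On $C_\nu$ we have $V\partial=d_\A V$, and $V\psi=\psi_\A V$ for every multiplicative vector field $\psi$.
\end{prop}

\begin{proof}
Let $E$ be either $V\partial-d_\A V$ or $V\psi-\psi_\A V$. By Proposition \ref{prop:product} and Remark \ref{rmk:order}, $E$ vanishes on $C^q_\nu\cap J^{q+2}$ and satisfies
\[
E(f*h)=Ef\cdot Vh+(-1)^{|E||f|}\,Vf\cdot Eh .
\]
By Lemma \ref{lemma:taylor}, it is enough to show that $E$ kills $C^0$ and $C^1_\nu$.

For $a\in C^0$, we have $V\psi a=\phi a=\psi_\A a$. By \eqref{eqn:low} and \eqref{eqn:d0},
\[
\iota_XV\partial a=e^*X(s^*a-t^*a)=\rho(X)a=\iota_Xd_\A a .
\]

Now let $u\in C^{p,1}_\nu$ and $\alpha=Vu$. By \eqref{eqn:low} and Corollary \ref{cor:units},
\[
\iota_{[\psi,X]}\alpha=(-1)^pe^*\bigl(\psi X-(-1)^{|\psi||X|}X\psi\bigr)u
=\phi\,\iota_X\alpha-(-1)^{|\psi|(|X|-1)}\iota_XV\psi u .
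\]
Comparison with \eqref{eqn:psi} gives $V\psi u=\psi_\A\alpha$.

It remains to treat $\partial u=(-1)^p(p_2^*u-m^*u+p_1^*u)$. For left-invariant $Y$,
\[
R_Y\partial u=\Delta_1^*(m^*Yu-p_2^*Yu)=Yu-s^*e^*Yu ,
\]
and therefore
\[
(-1)^{|Y|}R_XR_Y\partial u=(-1)^pe^*XYu-\rho(X)\iota_Y\alpha .
\]
Substitute this, and the same equation with $X$ and $Y$ exchanged, into \eqref{eqn:ve}. The transposition has $\kappa=(-1)^{(|X|-1)(|Y|-1)}$, so
\[
(-1)^{|Y|}\iota_X\iota_YV\partial u=(-1)^pe^*[X,Y]u-\rho(X)\iota_Y\alpha+(-1)^{|X||Y|}\rho(Y)\iota_X\alpha .
\]
The first term on the right is $\iota_{[X,Y]}\alpha$, and \eqref{eqn:d1} gives $V\partial u=d_\A\alpha$.
\end{proof}

Propositions \ref{prop:product} and \ref{prop:deriv} prove the theorem of Mehta and Weinstein.

\begin{thm}\label{thm:main}
Let $\G\arrows\M$ be a Lie supergroupoid with Lie algebroid $\A$. Then
\[
V:(C_\nu,*,\partial)\to(C(\A),\,\cdot\,,d_\A)
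\]
is a homomorphism of differential graded algebras, and $V\psi=\psi_\A V$ for every multiplicative vector field $\psi$ on $\G$.
\end{thm}

Write $C^{p,q}(\A)$ for the space of $q$-forms of total degree $p+q$.

\begin{cor}
Let $(\G,\psi)$ be a $Q$-groupoid. Then $[\psi_\A,d_\A]=0$ and $\psi_\A^2=0$, so that $\A$ is a $Q$-algebroid, and
\[
V:\bigl(C^{p,q}_\nu,\partial,\psi\bigr)\to\bigl(C^{p,q}(\A),d_\A,\psi_\A\bigr)
\]
is a homomorphism of double complexes.
\end{cor}

\begin{proof}
By \eqref{eqn:ve}, $V$ preserves both degrees, and by the theorem it intertwines both pairs of operators. In the coordinates of Lemma \ref{lemma:taylor}, the components of $Vy$ are, up to sign, those of $dy$ restricted to $\A$. They form a local coframe, so $V$ is locally surjective. The identities $[\psi,\partial]=0$ and $\psi^2=0$ on $C_\nu$ therefore pass to $C(\A)$.
\end{proof}

\begin{rmk}
The map $V$ takes the total differential $\psi+\partial$ of \cite{mehta:q} to $\psi_\A+d_\A$. For the total differential $\psi-\partial$ of \cite{mehta}, one uses $(-1)^qV$ on $q$-cochains.
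\end{rmk}

\begin{rmk}
We have not used the inverse map of $\G$, and the signs depend only on parities. The same proof of Theorem \ref{thm:main} therefore applies to Lie supercategories whose target map is a submersion, and to $\Z_2$-graded supergroupoids.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ac} C. Arias Abad and M. Crainic, \emph{The Weil algebra and the Van Est isomorphism}, Ann. Inst. Fourier \textbf{61} (2011), 927--970.

\bibitem{burgos} J. I. Burgos Gil, \emph{The regulators of Beilinson and Borel}, CRM Monograph Series 15, Amer. Math. Soc., 2002.

\bibitem{cdh} A. Cabrera and M. del Hoyo, \emph{Geometric differentiation of simplicial manifolds}, arXiv:2602.09885.

\bibitem{crainic} M. Crainic, \emph{Differentiable and algebroid cohomology, Van Est isomorphisms, and characteristic classes}, Comment. Math. Helv. \textbf{78} (2003), 681--721.

\bibitem{dorsch} F. Dorsch, \emph{Differentiation and van Est theory of simplicial manifolds}, arXiv:2612.29635.

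\bibitem{vanest} W. T. van Est, \emph{Group cohomology and Lie algebra cohomology in Lie groups I, II}, Indag. Math. \textbf{15} (1953), 484--504.

\bibitem{guichardet} A. Guichardet, \emph{Cohomologie des groupes topologiques et des alg\`ebres de Lie}, CEDIC, Paris, 1980.

\bibitem{hk} A. Huber and G. Kings, \emph{A $p$-adic analogue of the Borel regulator and the Bloch--Kato exponential map}, J. Inst. Math. Jussieu \textbf{10} (2011), 149--190.

\bibitem{lackman} J. Lackman, \emph{A groupoid construction of functional integrals: Brownian motion and some TQFTs}, arXiv:2402.05866.

\bibitem{lbm} D. Li-Bland and E. Meinrenken, \emph{On the Van Est homomorphism for Lie groupoids}, Enseign. Math. \textbf{61} (2015), 93--137; arXiv:1403.1191.

\bibitem{mx} K. Mackenzie and P. Xu, \emph{Classical lifting processes and multiplicative vector fields}, Quart. J. Math. Oxford \textbf{49} (1998), 59--85.

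\bibitem{mehta} R. A. Mehta, \emph{Supergroupoids, double structures, and equivariant cohomology}, Ph.D. thesis, University of California, Berkeley, 2006; arXiv:math/0605356.

\bibitem{mehta:q} R. A. Mehta, \emph{$Q$-groupoids and their cohomology}, Pacific J. Math. \textbf{242} (2009), 311--332; arXiv:math/0611924.

\bibitem{ms} E. Meinrenken and M. A. Salazar, \emph{Van Est differentiation and integration}, Math. Ann. \textbf{376} (2020), 1395--1428; arXiv:1906.02080.

\bibitem{tamme} G. Tamme, \emph{On an analytic version of Lazard's isomorphism}, Algebra Number Theory \textbf{9} (2015), 937--956.

\bibitem{wx} A. Weinstein and P. Xu, \emph{Extensions of symplectic groupoids and quantization}, J. Reine Angew. Math. \textbf{417} (1991), 159--189.

\end{thebibliography}

\end{document}
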